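\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\softmax}{softmax}

\title{Learning Multi-Head Attention in Polynomial Time\\ using Sum-of-Squares Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning a softmax attention layer with $m$ heads from random examples. The known algorithm for non-degenerate layers, due to Chen and Li, takes time exponential in $m$. We give a polynomial time algorithm that allows $m$ to be any fixed polynomial in the embedding dimension. Tokens may be Boolean or Gaussian, and the weights need not be random. The main assumptions are that the attention matrices are pairwise incoherent and have large stable rank. The algorithm outputs an attention layer, with more heads than the target, whose test error is any prescribed inverse polynomial.

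We find the heads as the near-maximizers of a polynomial built from moments of the labels. Apart from its signal terms, this polynomial has error terms with equally large coefficients. Following an idea of Ge and Ma from overcomplete tensor decomposition, we bound them within the sum-of-squares proof system by unfolding each one in its own way.
\end{abstract}

\section{Introduction}

Attention layers are the basic building block of transformers \cite{Vas17}. The input to a layer is a matrix $X\in\R^{k\times d}$ whose rows $x_1,\dots,x_k$ are called tokens. A layer with $m$ heads has attention matrices $\Theta_i\in\R^{d\times d}$ and projection matrices $W_i\in\R^{d\times d}$, and computes
\[
F(X)=\sum_{i=1}^m\softmax(X\Theta_iX^T)\,XW_i ,
\]
where the softmax is applied to each row. In the learning problem we see pairs $(X,F(X))$ for random $X$, and we want to predict $F$ on a fresh input.

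Chen and Li \cite{CL25} began the study of this problem. For uniform $X\in\{\pm1\}^{k\times d}$ they learn non-degenerate layers in time $(kd)^{O(m^3)}$, and they remark that their techniques extend to Gaussian tokens. They also give lower bounds indicating that exponential dependence on $m$ is unavoidable for worst-case weights. Efficient algorithms are known in other models. Without the softmax, the problem reduces to a kernel method \cite{Yau24}. If the learner may choose its inputs, the parameters can be recovered for one head \cite{BSHK26} and for many heads \cite{KK26}.

In practice the number of heads grows with the dimension, and the lower bounds say nothing about typical weights. This leaves a basic question: can a non-degenerate softmax attention layer be learned from random examples in time polynomial in the number of heads?

We show that it can, using the method of moments. For feed-forward networks this method leads to a low-rank tensor whose components are the weights \cite{JSA15}. For attention it does not, for two reasons. First, a moment does not record which query coordinate was matched with which key coordinate. Its leading part is therefore a sum of powers of bilinear forms, and even one head contributes a tensor of high rank. Algorithms for such power sums \cite{GHK15,BHKX22} need generic or random forms and a very accurate input. Second, the softmax creates further terms, and these do not shrink as we take more samples.

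Our approach comes from the algorithm of Ge and Ma \cite{GM15} for random overcomplete 3rd order tensors. They find the components one at a time, as near-maximizers of a polynomial on the sphere, and they control this polynomial with a sum-of-squares (SoS) proof. Their key observation is that one polynomial can be unfolded into matrices of very different spectral norms, and that the proof may use whichever is smallest. We apply this observation separately to each term in the expansion of a softmax moment. We do not need their decoupling argument, since our weights are deterministic. Our rounding step combines reweighting of pseudo-distributions \cite{BKS15,BKS17}, the Gaussian contractions of \cite{MSS16}, and the eigenvalue method of \cite{Las11} for optimizing over squared densities.

\subsection{Our Results}

Throughout, the entries of $X$ are independent, and are either all uniform in $\{\pm1\}$ or all standard Gaussian. Labels may carry additive noise that is independent of $X$, has mean zero, and has polynomially bounded variance.

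\begin{definition}[non-degenerate layer]\label{def:nd}
Let $0<\gamma\le 1/2$ and $\kappa\ge1$ be constants, and put $\mu=d^{-\gamma}$ and $B=d^{\gamma/2000}$. A layer is \emph{$(\gamma,\kappa)$-non-degenerate} if $m\le d^\kappa$ and, for all $i\ne j$,
\begin{enumerate}
\item $B^{-1}\le\|\Theta_i\|_F\le B$ and $d^{-\kappa}\le\|W_i\|_F\le1$;
\item $\|\Theta_i\|\le\mu\|\Theta_i\|_F$ and $\tr\Theta_i\le\|\Theta_i\|_F/4$;
\item $|\ip{\Theta_i,\Theta_j}|\le\mu\|\Theta_i\|_F\|\Theta_j\|_F$.
\end{enumerate}
\end{definition}

The typical size of an attention score is $\|\Theta_i\|_F$. The first condition thus covers the usual scaling, where scores have order one, as well as polynomially large scores, where the softmax is close to a hard maximum. The trace condition prevents a head from attending only to the query token itself. The matrices $W_i$ are constrained only through their norms.

\begin{theorem}\label{thm:main}
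For all constants $\gamma,\kappa$ there is $k_0=O(\kappa/\gamma)$ such that the following holds for every constant $K$ and all large $d$. Let $F$ be a $(\gamma,\kappa)$-non-degenerate layer with $k_0\le k\le d^\kappa$. There is an algorithm that, given $m$ and random examples, runs in time $d^{O(1)}$ and with probability at least $1-1/d$ returns an attention layer $\widehat F$ with $d^{O(1)}$ heads such that
\[
\E\,\|\widehat F(X)-F(X)\|_F^2\le d^{-K}.
\]
\end{theorem}

The main step is to recover the direction of every head. Write $A_i=\Theta_i/\|\Theta_i\|_F$ and $\hW_i=W_i/\|W_i\|_F$.

\begin{theorem}\label{thm:heads}
In the setting of Theorem~\ref{thm:main}, a polynomial time algorithm returns, with probability at least $1-1/(2d)$, matrices $Y_i$ and $U_i$ of unit Frobenius norm such that, after relabeling,
\[
\min_\pm\|Y_i\pm A_i\|_F\le d^{-\gamma/200},\qquad \|U_i-\hW_i\|_F=O(d^{-\gamma/200})\qquad\text{for all } i\in[m].
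\]
\end{theorem}

Random heads are non-degenerate, even when the head dimension $r$ is much smaller than $d$.

\begin{corollary}\label{cor:random}
Let $\gamma\le1/3$, $d^{3\gamma}\le r\le d$ and $m\le d^\kappa$. Let $\Theta_i=\beta_i\Phi_i\Psi_i^T/(d\sqrt r)$, where $\Phi_i,\Psi_i\in\R^{d\times r}$ are independent standard Gaussian matrices and $2/B\le\beta_i\le B/2$. With probability $1-d^{-\omega(1)}$, Theorems~\ref{thm:main} and~\ref{thm:heads} apply for every choice of the $W_i$ with $d^{-\kappa}\le\|W_i\|_F\le1$.
\end{corollary}

Our conditions are of the same kind as those in \cite{CL25}, but we do not claim that they include every layer treated there. That algorithm also returns exactly $m$ heads and handles errors as small as $(kd)^{-\Omega(m)}$. Ours uses extra heads, and needs the sequence length to exceed a constant. Its advantage is that the running time is polynomial rather than exponential in $m$. We have not tried to optimize the exponents.

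\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and recalls SoS proofs. Section~\ref{sec:idea} defines the moment polynomial and explains why its maximizers are the heads. Section~\ref{sec:cert} turns this into an SoS certificate, and Section~\ref{sec:alg} gives the learning algorithm. The longer proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_{L^q}$ for the $L^q$ norm of a random variable. A \emph{unit matrix} has Frobenius norm one, and distances between matrices are in Frobenius norm. The constants $c,C$ and those in $O(\cdot)$ may depend on $\gamma,\kappa,K$. The notation $\tO$ also hides powers of $\log d$, and $d$ is always sufficiently large. We fix
\[
\ell=4\lceil 500\kappa/\gamma\rceil,\qquad k_0=3\ell,\qquad \eta=\mu^{1/40},\qquad \delta=\eta^{1/5}=\mu^{1/200}.
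\]

\paragraph{Attention}
For one head $(\Theta,W)$ define the scores $s_j=x_1^T\Theta x_j$ for $j\in[k]$, the weights $p=\softmax(s)$, and $g_\Theta(X)=\sum_jp_jx_j$. The first row of $F(X)$, written as a column, is $f(X)=\sum_iW_i^Tg_{\Theta_i}(X)$. Permuting the tokens permutes the rows of any layer, so it suffices to learn $f$.

Write $\partial_j$ for $\partial/\partial s_j$. Since $\partial_jp_a=p_a(\mathbf 1_{a=j}-p_j)$, the derivative $\partial_{j_1}\cdots\partial_{j_n}p_{j_0}$ is a polynomial in $p$ whose monomials contain every $p_j$ with $j\in\{j_0,\dots,j_n\}$. Together with $\sum_jp_j=1$, this gives the following.

\begin{fact}\label{fact:soft}
Fix some of the indices $j_0,\dots,j_n$, and let $J$ be the set of their values. The sum of $|\partial_{j_1}\cdots\partial_{j_n}p_{j_0}|$ over all values of the other indices is at most $C_n\prod_{j\in J}p_j$.
\end{fact}

\paragraph{Sum-of-Squares Algorithms and Proofs}
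Our variable is a matrix $Z\in\R^{d\times d}$, constrained by $\|Z\|_F^2=1$. We write $P\preceq P'$ if $P'-P$ is a sum of squares modulo this constraint, with a certificate of degree $O(\ell)$. Such inequalities can be added, and multiplied by sums of squares. They include the Cauchy--Schwarz inequality, $\|Hv\|^2\preceq\|H\|^2\|v\|^2$ for a fixed matrix $H$, and $(a^2+b^2)^\ell\preceq2^\ell(a^{2\ell}+b^{2\ell})$.

A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of bounded degree that has $\pE1=1$, is nonnegative on squares, and vanishes on multiples of $\|Z\|_F^2-1$. We take its degree to be a large multiple of $\ell$, so that it respects every SoS inequality in this paper. It satisfies $(\pE PP')^2\le\pE P^2\cdot\pE P'^2$. If $\pE\phi^2=1$, then $P\mapsto\pE[\phi^2P]$ is again a pseudo-expectation, of lower degree. Maximizing $\pE P$ is a semidefinite program of size $d^{O(\ell)}$; see \cite{BS14}. As usual, we treat semidefinite programs and eigenvector computations as exact.

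Put $z_i=\ip{A_i,Z}$. Then $z_i^2\preceq1$, and
\begin{equation}\label{eq:gram}
z_i^2+z_j^2\preceq1+\mu\quad(i\ne j),\qquad\qquad \sum_{i=1}^mz_i^{2a}\preceq1+\eta\quad(\ell/4\le a\le\ell).
\end{equation}
Indeed, the Gram matrix of $A_i,A_j$ has norm at most $1+\mu$, and that of the tensors $A_i^{\otimes a}$ has norm at most $1+m\mu^a\le1+\eta$.

\section{Relating Attention Heads and Injective Norm}\label{sec:idea}

We correlate the label with $\ell$ coordinates of the query $x_1$, and with one coordinate from each of $x_2,\dots,x_{\ell+2}$. These moments are the coefficients of a matrix-valued polynomial of degree $\ell$:
\begin{equation}\label{eq:M}
M(Z)_{v_0,o}=k^{\ell+1}\sum_{\substack{u_1,\dots,u_\ell\\ \text{distinct}}}\ \sum_{v_1,\dots,v_\ell}\E\Big[f(X)_o\;x_{2,v_0}\prod_{a=1}^\ell x_{1,u_a}x_{a+2,v_a}\Big]\prod_{a=1}^\ell Z_{u_av_a}.
\end{equation}
By linearity $M=\sum_iM_i$, where $M_i$ is the polynomial of head $i$. The maximum of $\|M(Z)\|_F$ over unit $Z$ is the injective norm of the coefficient tensor, with its last $\ell$ modes symmetrized.

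The rest of this section is intuition. For Gaussian tokens, integration by parts turns each variable in \eqref{eq:M} into a derivative of $f$. In one of the resulting terms, the derivative in $x_2$ acts on $W^Tx_2$, and for each $a$ the derivatives in $x_{1,u_a}$ and $x_{a+2,v_a}$ act together on one score. This term is a multiple of $\ip{\Theta,Z}^\ell\,W$, and it is our signal.

The derivatives can also pair up in other ways. With two copies of $Z$, for example, the signal $\ip{\Theta,Z}^2$ is accompanied by
\[
\sum_{u_1,v_1,u_2,v_2}\Theta_{u_1v_2}\Theta_{u_2v_1}Z_{u_1v_1}Z_{u_2v_2}.
\]
If we view both as linear functions of $Z\otimes Z$, they have the same norm $\|\Theta\|_F^2$. Now put one copy of $Z$ on the rows and the other on the columns. The signal still has spectral norm $\|\Theta\|_F^2$, but the second term becomes $\Theta\otimes\Theta^T$, up to a permutation of the columns. Its spectral norm is $\|\Theta\|^2\le\mu^2\|\Theta\|_F^2$.

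A fixed power of $\mu$ is not enough, because we must add up $m\gg1/\mu$ heads. We will show that \emph{every} copy of $Z$ pays: it contributes either a factor $z_i$ or a factor $\eta$. By incoherence, few of the $z_i$ can be large. For large $\ell$, the heads with small $z_i$ are then negligible even in total.

\begin{observation}
On unit matrices, $M(Z)\approx\sum_i\lambda_iz_i^\ell\,\hW_i$ for some $\lambda_i>0$. Hence every near-maximizer of $\|M(Z)\|_F$ is close to some $\pm A_i$.
\end{observation}

Section~\ref{sec:cert} proves a precise version in the SoS system. Section~\ref{sec:alg} then extracts a head from an optimal pseudo-expectation.

\section{Certifying Injective Norm}\label{sec:cert}

For a head $(\Theta,W)$ define
\[
\Pi=p_2p_3\cdots p_{\ell+2},\qquad \lambda=\ell!\,k^{\ell+1}\,\E[\Pi]\;\|\Theta\|_F^\ell\,\|W\|_F,
\]
and let $\lambda_i$ be this quantity for head $i$. We used distinct tokens in \eqref{eq:M} so that $\lambda$ is the expectation of a positive function. The next lemma, proved in Appendix~\ref{app:size}, bounds it independently of $k$.

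\begin{lemma}\label{lem:size}
Every head satisfies $B^{-3\ell}\le k^{\ell+1}\E[\Pi]\le C$. In particular $\lambda_-\le\lambda_i\le CB^\ell$, where $\lambda_-=B^{-4\ell}d^{-\kappa}$.
\end{lemma}

The main technical step is the following expansion.

\begin{lemma}\label{lem:head}
For each $i$ there are matrix-valued polynomials $R_{i,0},\dots,R_{i,\ell}$ such that
\[
M_i(Z)=\lambda_iz_i^\ell\,\hW_i+\sum_{e=0}^\ell z_i^{\ell-e}R_{i,e}(Z),\qquad\|R_{i,e}(Z)\|_F^2\preceq\lambda_i^2\eta^{2e+2}.
\]
\end{lemma}

\begin{proof}[Proof sketch]
We expand $M_i$ into a constant number of diagrams, which record how the derivatives pair up. A copy of $Z$ whose two derivatives pair only with each other gives a factor $z_i$. The remaining $e$ copies are the vertices of a graph whose edges are copies of $\Theta_i$. We unfold along a cut that contains half of the edges, and each cut edge gains a factor $\mu$. Unpaired derivatives give random vectors with small covariance, and these also gain a power of $\mu$. Appendix~\ref{app:head} has the full proof.
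\end{proof}

The algorithm has only an estimate $\tM$ of $M$. Each coefficient in \eqref{eq:M} is the mean of an observable variable with polynomially bounded variance. By Chebyshev's inequality, polynomially many examples make the coefficient tensor of $\tM-M$ have Frobenius norm at most $\eta\lambda_-$, with probability $1-1/(4d)$. We assume this from now on, so that
\begin{equation}\label{eq:est}
\|\tM(Z)-M(Z)\|_F^2\preceq\eta^2\lambda_-^2 .
\end{equation}

To exclude the heads that have already been found, we use a penalty with weight $\Lambda=B^{2\ell}d^{\kappa+1}$. Since $(B^5\delta)^{2\ell}=d^{-\gamma\ell/200}\le d^{-10\kappa}$, we have
\begin{equation}\label{eq:par}
m\lambda_i^2/\eta=o(\Lambda),\qquad\Lambda m\,\delta^{2\ell}=o(\eta^2\lambda_-^2).
\end{equation}

\begin{theorem}\label{thm:cert}
Let $I\subseteq[m]$ be nonempty. Suppose that for each $j\notin I$ we have a unit matrix $Y_j$ within distance $\delta$ of $\pm A_j$. Define
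\begin{equation}\label{eq:Q}
Q(Z)=\|\tM(Z)\|_F^2-\Lambda\sum_{j\notin I}\ip{Y_j,Z}^{2\ell},
\end{equation}
and put $\lambda_*=\max_{i\in I}\lambda_i$, $w_i=(\lambda_i/\lambda_*)^2$ and $S(Z)=\sum_{i\in I}w_iz_i^\ell$. Then:
\begin{enumerate}
\item[(a)] $Q\preceq\lambda_*^2\,(S+O(\eta))$.
\item[(b)] If $i\in I$ and a unit matrix $Y$ is within distance $\delta'\le\delta$ of $\pm A_i$, then
\[
\|\tM(Y)-\lambda_i\hW_i\|_F=O(\delta'+\eta)\lambda_i,\qquad Q(Y)\ge(1-O(\delta'+\eta))\lambda_i^2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:head} implies, for every $j$,
\begin{equation}\label{eq:crude}
\|M_j(Z)\|_F^2\preceq C\lambda_j^2(z_j^2+\eta^2)^\ell .
\end{equation}

For (a), write $\tM=M_0+\Delta+\sum_{j\notin I}M_j+(\tM-M)$, where
\[
M_0=\sum_{i\in I}\lambda_iz_i^\ell\hW_i,\qquad\Delta=\sum_{e=0}^\ell\sum_{i\in I}z_i^{\ell-e}R_{i,e}.
\]
By Cauchy--Schwarz and \eqref{eq:gram},
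\[
\|M_0\|_F^2\preceq\Big(\sum_{i\in I}z_i^\ell\Big)\Big(\sum_{i\in I}\lambda_i^2z_i^\ell\Big)\preceq(1+\eta)\lambda_*^2S .
\]
For $e\le\ell/2$, the same two inequalities give
\[
\Big\|\sum_{i\in I}z_i^{\ell-e}R_{i,e}\Big\|_F^2\preceq\Big(\sum_{i\in I}z_i^{\ell/2}\Big)\Big(\sum_{i\in I}z_i^{3\ell/2-2e}\|R_{i,e}\|_F^2\Big)\preceq C\lambda_*^2\eta^2 .
\]
For $e>\ell/2$, the left side is $\preceq m^2\lambda_*^2\eta^\ell\le\lambda_*^2\eta^2$. Hence $\|\Delta\|_F^2\preceq C\lambda_*^2\eta^2$.

For $j\notin I$ we have $z_j^2\preceq2\ip{Y_j,Z}^2+2\delta^2$. So \eqref{eq:crude} gives
\[
\Big\|\sum_{j\notin I}M_j\Big\|_F^2\preceq Cm\sum_{j\notin I}\lambda_j^2\big(\ip{Y_j,Z}^{2\ell}+\delta^{2\ell}\big).
\]
Now apply $\|a+b\|^2\preceq(1+\eta)\|a\|^2+(1+1/\eta)\|b\|^2$ with $a=M_0$ and $b=\tM-M_0$. By \eqref{eq:par}, the penalty in \eqref{eq:Q} absorbs the terms $\ip{Y_j,Z}^{2\ell}$. By \eqref{eq:est} and \eqref{eq:par}, all other errors total $O(\eta)\lambda_*^2$. Since $S\preceq1+\eta$, this proves (a).

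For (b), evaluate at $Z=Y$. Then $z_i^\ell=1-O(\delta')$, so Lemma~\ref{lem:head} gives $\|M_i(Y)-\lambda_i\hW_i\|_F=O(\delta'+\eta)\lambda_i$. For $j\ne i$ we have $|z_j|\le\mu+\delta$. By \eqref{eq:crude} and \eqref{eq:par}, these heads contribute at most $\eta\lambda_-$ in total. Together with \eqref{eq:est}, this proves the first bound. Finally $|\ip{Y_j,Y}|\le3\delta$ for $j\notin I$, so the penalty is at most $\eta\lambda_-^2$.
\end{proof}

Taking $I=[m]$ shows that the injective norm is $(1\pm O(\eta))\max_i\lambda_i$, and that a constant-degree SoS proof certifies the upper bound.

\section{Polynomial Time Algorithm for Learning Attention}\label{sec:alg}

Algorithm~\ref{alg:heads} finds one head per iteration. An optimal pseudo-expectation may be spread over many heads, so we reweight it by a square $\phi^2$. We choose $\phi$ to maximize the objective plus a small random quadratic form, which breaks the tie between the heads. For a $d^2\times d^2$ matrix $G$, we write $G(Z,Z)=\mathrm{vec}(Z)^TG\,\mathrm{vec}(Z)$.

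\begin{algorithm}[h]
\caption{Recovering the Heads}\label{alg:heads}
\begin{algorithmic}[1]
\REQUIRE The estimate $\tM$ and the number of heads $m$.
\ENSURE Estimates of the pairs $(\pm A_i,\hW_i)$.
\STATE $\mathcal S\leftarrow\emptyset$.
\WHILE{$|\mathcal S|<m$}
\STATE Let $Q=\|\tM(Z)\|_F^2-\Lambda\sum_{Y\in\mathcal S}\ip{Y,Z}^{2\ell}$. Find $\pE$ maximizing $\pE Q$, and call this value $\mathrm{OPT}$.
\FOR{each of $d^{O(\ell)}$ independent standard Gaussian matrices $G\in\R^{d^2\times d^2}$}
\STATE Find $\phi$ of degree at most $\ell/2$, with $\pE\phi^2=1$, maximizing $\pE[\phi^2\,(Q/\mathrm{OPT}+\eta\,G(Z,Z))]$.
\STATE Let $Y_G$ be a unit top eigenvector of $\pE[\phi^2\,\mathrm{vec}(Z)\mathrm{vec}(Z)^T]$, viewed as a $d\times d$ matrix.
\ENDFOR
\STATE Add to $\mathcal S$ the matrix $Y_G$ with the largest value of $Q(Y_G)$.
\ENDWHILE
\RETURN $\big(Y,\ \tM(Y)/\|\tM(Y)\|_F\big)$ for all $Y\in\mathcal S$.
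\end{algorithmic}
\end{algorithm}

Step 5 is a generalized eigenvalue problem of size $d^{O(\ell)}$, so the algorithm runs in polynomial time. The following is the detailed form of Theorem~\ref{thm:heads}.

\begin{theorem}\label{thm:alg}
Assume \eqref{eq:est}. With probability at least $1-me^{-d}$, Algorithm~\ref{alg:heads} returns for each $i$ a pair $(Y_i,U_i)$ with $\min_\pm\|Y_i\pm A_i\|_F\le\delta$ and $\|U_i-\hW_i\|_F=O(\delta)$.
\end{theorem}

It rests on an analysis of a single trial, given in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Suppose $\mathcal S=\{Y_j:j\notin I\}$ is as in Theorem~\ref{thm:cert}. There is $i\in I$ with $w_i\ge1-O(\eta)$ such that, with probability at least $d^{-O(\ell)}$ over $G$, the matrix $Y_G$ is within distance $\tO(\sqrt\eta)$ of $\pm A_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We show by induction that the elements of $\mathcal S$ are within distance $\delta$ of distinct heads, up to sign. Let $I$ be the set of the remaining heads. With probability at least $1-e^{-d}$, some trial succeeds in the sense of Lemma~\ref{lem:round}. By Theorem~\ref{thm:cert}(b), that trial has $Q(Y_G)\ge(1-\tO(\sqrt\eta))\lambda_*^2$. So the same bound holds for the matrix $Y$ chosen in Step 8.

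By Theorem~\ref{thm:cert}(a) and \eqref{eq:gram},
\[
1-\tO(\sqrt\eta)\le S(Y)\le(1+\eta)\max_{j\in I}\ip{A_j,Y}^2 .
\]
Hence $Y$ is within distance $\tO(\eta^{1/4})\le\delta$ of $\pm A_j$ for some $j\in I$. This completes the induction. The bound on $U_j$ follows from Theorem~\ref{thm:cert}(b).
\end{proof}

An error of $\delta$ in each head is too large for prediction, and we do not yet know the signs or the norms. We therefore use the $Y_i$ as an initialization. We place polynomially many heads on a grid around them, and fit their projection matrices by least squares.

\begin{lemma}\label{lem:regress}
Given unit matrices $Y_i$ within distance $\delta$ of $\pm A_i$ for all $i$, one can find in polynomial time, with probability at least $1-1/(2d)$, an attention layer $\widehat F$ with $d^{O(1)}$ heads and $\E\|\widehat F-F\|_F^2\le d^{-K}$.
\end{lemma}

The proof is in Appendix~\ref{app:regress}. Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:heads} and then Lemma~\ref{lem:regress}, with fresh examples.

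\section{Conclusion}

We have shown that the exponential dependence on the number of heads disappears when the attention matrices are incoherent and have large stable rank. The proof needs no exact formula for the moments of the softmax. It only needs each error term to have one good unfolding, and this may hold for other layers that apply a smooth function to bilinear forms.

It remains open to reach arbitrary accuracy with exactly $m$ heads. We also do not know how to handle heads of constant rank, or scores of arbitrarily large magnitude.

\appendix

\section{Omitted Proofs in Section~\ref{sec:cert}}

In this appendix we fix one head $(\Theta,W)$ and drop its index. We write $\beta=\|\Theta\|_F$ and $z=\ip{\Theta,Z}/\beta$.

\subsection{Proof of Lemma~\ref{lem:size}}\label{app:size}

The products of $p_j$ over all ordered $(\ell+1)$-tuples of distinct indices in $\{2,\dots,k\}$ sum to at most one. They all have expectation $\E\Pi$, and there are at least $ck^{\ell+1}$ of them. This proves the upper bound.

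For the lower bound, let $\Sigma=e^{s_1}+\sum_{j>\ell+2}e^{s_j}$ and $\psi_j=(e^{s_j}/\Sigma)\,\mathbf 1[e^{s_j}\le\Sigma]$. Then $\Pi\ge(\ell+2)^{-\ell-1}\psi_2\cdots\psi_{\ell+2}$. Given $x_1$ and $\Sigma$, the variables $\psi_2,\dots,\psi_{\ell+2}$ are i.i.d. So Jensen's inequality gives $\E\Pi\ge c\,(\E\psi_2)^{\ell+1}$, and it suffices to prove
\begin{equation}\label{eq:psi}
\E\psi_2\ge\frac{c}{kB^2\log d}.
\end{equation}

Let $J=\{2\}\cup\{\ell+3,\dots,k\}$, so $|J|\ge k/2$. Let $p'$ be the softmax of the scores indexed by $\{1\}\cup J$. Then $\psi_2\ge p_2'\mathbf 1[p_2'\le1/2]$, and by symmetry
\[
\E\psi_2\ge\frac1k\,\E\sum_{j\in J}p_j'\,\mathbf 1[p_j'\le1/2].
\]
Let $\mathcal E$ be the event that the two largest scores in $J$ differ by at most one, and the largest is at least $s_1$. On $\mathcal E$, the indices in $J$ have total weight at least $1/2$. Those other than the top one carry at least a $1/(1+e)$ fraction of this weight, and each has weight at most $1/2$. So \eqref{eq:psi} follows once we show $\Pr[\mathcal E]\ge c/(B^2\log d)$.

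Put $h=\Theta^Tx_1$. Then $\E\|h\|^2=\beta^2$ and $\mathrm{Var}\,\|h\|^2\le2\|\Theta\Theta^T\|_F^2\le2\mu^2\beta^4$. Also $s_1-\tr\Theta$ is a mean-zero quadratic, so by Fact~\ref{fact:hyper} it is nonpositive with constant probability. Hence, with constant probability,
\[
\beta/2\le\|h\|\le2\beta\quad\text{and}\quad s_1\le\beta/4.
\]
Condition on such an $x_1$. The scores $s_j=\ip{h,x_j}$ for $j\in J$ are then i.i.d.\ and symmetric.

Let $\theta$ be the largest number with $\Pr[s_2\ge\theta]\ge1/k$, so that $\Pr[s_2>\theta]\le1/k$. The Paley--Zygmund inequality gives $\Pr[s_2\ge\|h\|/2]\ge3/32\ge1/k$. Therefore $\theta\ge\beta/4\ge s_1$. The sub-Gaussian tail bound gives $\Pr[s_2>2\beta\sqrt{2\log 2k}]\le1/(2k)$. By pigeonhole, some interval $[y,y+1]$ with $y\ge\theta$ contains $s_2$ with probability at least $c/(kB\sqrt{\log d})$.

With probability at least $(1-1/k)^k\ge1/4$, no score in $J$ exceeds $y+1$. Conditioned on this, the scores are still independent, and at least two of them lie in $[y,y+1]$ with probability at least $c/(B^2\log d)$. In that case $\mathcal E$ occurs. \qed

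\subsection{Proof of Lemma~\ref{lem:head}}\label{app:head}

Here $f=\sum_bp_bW^Tx_b$ is the output of the single head.

\paragraph{Step 1: from moments to derivatives.}
For a Gaussian variable $\xi$ we have $\E[\xi\varphi(\xi)]=\E\varphi'(\xi)$. For a random sign we use the cumulant expansion (see \cite{KKP96}). If $\tanh y=\sum_nt_ny^n$, so that $t_1=1$, then
\begin{equation}\label{eq:ibp}
\E[\xi\varphi(\xi)]=\sum_{n=1}^Lt_n\,\E\varphi^{(n)}(\xi)+O_L\Big(\sup_{[-1,1]}|\varphi^{(L+1)}|\Big).
\end{equation}
For polynomials of degree at most $L$, this follows by comparing coefficients in $\sinh y=\tanh y\cosh y$. The general case follows from Taylor's theorem. The constant $L$ is chosen in Step 2.

The $2\ell+1$ variables in each monomial of \eqref{eq:M} are distinct, so we can apply these formulas to each in turn. Up to a remainder, the moment becomes a fixed linear combination of expected partial derivatives of $f_o$. In these, each variable is differentiated with some \emph{multiplicity} between $1$ and $L$. The derivative with all multiplicities one has coefficient one.

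Next we remove the restriction that $u_1,\dots,u_\ell$ are distinct, by inclusion--exclusion. This gives a linear combination over partitions $\tau$ of $[\ell]$, in which $u_a$ is constrained to be constant on each block of $\tau$. The partition into singletons has coefficient one.

\paragraph{Step 2: diagrams.}
Call each single differentiation a \emph{slot}. It is a \emph{query} slot if it is in $x_1$, and a \emph{key} slot otherwise. We regard the output index $o$ as one more slot. The scores are quadratic in $X$ and $W^Tx_b$ is linear. So the product and chain rules express a derivative of $f_o$ as a sum over \emph{diagrams}, which are partitions of the slots into pairs and singletons. A diagram contributes
\[
\sum_{b,j_1,\dots,j_n}(\partial_{j_1}\cdots\partial_{j_n}p_b)\cdot(\text{one factor for each part}),
\]
where the parts not containing $o$ carry the indices $j_1,\dots,j_n$. The possible parts are as follows.
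\begin{center}
\begin{tabular}{lll}
part & factor & index it carries\\\hline
query slot and key slot of token $j$ & $\Theta$ & $j$\\
two query slots & $\Theta+\Theta^T$ & $1$\\
one key slot of token $j$ & $\Theta^Tx_1$ & $j$\\
one query slot & $\Theta x_j$, or $(\Theta+\Theta^T)x_1$ if $j=1$ & any $j\in[k]$\\
$o$ and a slot of token $j$ & $W$ & $b=j$\\
$o$ alone & $W^Tx_b$ & any $b\in[k]$
\end{tabular}
\end{center}
Two key slots cannot be paired. We call the parts in the first four rows \emph{$\Theta$-parts}.

We can now bound the remainder from \eqref{eq:ibp}. It involves derivatives of order at least $L+1$, so each of its diagrams has at least $L/2$ $\Theta$-parts. Every row and column of $\Theta$ has norm at most $B\mu$. Hence the largest entry among all factors of $\Theta$-parts has all fixed moments of size $\tO(B\mu)$. This remains true if $2\ell+1$ entries of $X$ are moved within $[-1,1]$. In the same sense, the entries of the factor containing $W$ are $\tO(\|W\|_F)$.

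By Fact~\ref{fact:soft}, each moment therefore has remainder $\tO((B\mu)^{L/2})\|W\|_F$. By Lemma~\ref{lem:size}, $\lambda\ge B^{-4\ell}\|W\|_F$. So for a large enough constant $L$, the remainders contribute to $M$ a coefficient tensor of Frobenius norm at most $\lambda\eta^{\ell+1}/2$. We put this into $R_\ell$.

What is left is a constant number of \emph{terms}. Each is specified by the multiplicities, the partition $\tau$, and a diagram.

\paragraph{Step 3: the singletons.}
Fix a diagram, and for the moment give every slot its own coordinate. The expectation of its contribution is the tensor product of the matrices on its pairs with the tensor
\[
T=\sum_{\text{free indices}}\E\Big[(\partial_{j_1}\cdots\partial_{j_n}p_b)\bigotimes_{\text{singletons }a}H_a\xi\Big].
\]
Here $\xi\in\R^{kd}$ lists all entries of $X$, and $H_a\xi$ is the vector from the table. For a $\Theta$-part, $\|H_a\|_F\le2\beta$ and $\|H_a\|\le2\beta\mu$. Let $V$ be the number of singleton $\Theta$-parts. Let $\omega=\|W\|_F$ if $o$ is a singleton, and $\omega=1$ otherwise. We claim that
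\begin{equation}\label{eq:T}
\|T\|_F\le\tO(\E\Pi)\;\omega\,\beta^V\mu^{V/2}.
\end{equation}

Fix a unit tensor $Y$ and values of the free indices, and put $P=\ip{Y,\bigotimes_aH_a\xi}$. Apply the moment--cumulant formula to $\E P^2$. This gives a sum, with bounded coefficients, over partitions of two copies of the singletons into groups of size at least two. Each summand is the pairing of $Y\otimes Y$ with the tensor product, over the groups $g$, of
\[
D_g=\Big(\bigotimes_{a\in g}H_a\Big)\sum_{w=1}^{kd}e_w^{\otimes|g|}.
\]
Unfold with the first copy on the rows and the second on the columns.
\begin{itemize}
\item If $g$ meets both copies, the unfolding of $\sum_we_w^{\otimes|g|}$ has norm one. So that of $D_g$ has norm at most $\prod_{a\in g}\|H_a\|$.
\item If $g$ lies in one copy, then $\|D_g\|_F\le\|H_{a_0}\|_F\prod_{a\ne a_0}\|H_a\|$ for any $a_0\in g$. We take $a_0=o$ if $o\in g$.
\end{itemize}
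In each group, at least half of the $\Theta$-parts are charged their spectral norm. Hence $\|P\|_{L^2}\le C\omega\beta^V\mu^{V/2}$.

Each token $2,\dots,\ell+2$ has a slot, so it appears among the fixed indices. By Fact~\ref{fact:soft},
\[
|\ip{T,Y}|\le C\,\E\Big[\Pi\cdot\max_{\text{free indices}}|P|\Big].
\]
Apply H\"older's inequality with exponent $q=\lceil\log d\rceil$ on the maximum. By Fact~\ref{fact:hyper}, its $L^q$ norm is $\tO(\omega\beta^V\mu^{V/2})$. Since $0\le\Pi\le1$, the dual norm of $\Pi$ is at most $(\E\Pi)^{1-1/q}$. This is $O(\E\Pi)$, because $\E\Pi\ge d^{-O(1)}$ by Lemma~\ref{lem:size}. This proves \eqref{eq:T}.

\paragraph{Step 4: modes.}
Fix a term. For each block of $\tau$, the slots coming from $u_a$ and $v_a$ with $a$ in that block form a \emph{$Z$-mode}. The slots of token $2$, together with $o$, form the \emph{free mode}. A $Z$-mode is \emph{clean} if it consists of exactly two slots and they are paired with each other. A clean mode contributes the factor $\ip{\Theta,Z}=\beta z$. Let $\ell-e$ be the number of clean modes.

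The \emph{main term} is the one in which all $Z$-modes are clean, token $2$ has a single slot, and this slot is paired with $o$. Since $\ell$ is even, $\partial_3\cdots\partial_{\ell+2}\,p_2=\ell!\,\Pi$. So the main term equals $\lambda z^\ell\hW$.

Every other term has the form $z^{\ell-e}R(Z)$, and we must bound $R$. Consider a $Z$-mode that is not clean. It contains $g\ge1$ copies of $Z$, with a common row index $u$ and column indices $v_1,\dots,v_g$. Suppose it has $n$ \emph{internal} pairs, which have both slots in the mode, and $\rho$ other slots. Let $\chi(u,v)$ be the product of the factors of the internal pairs. Each of these factors is $\Theta_{uv_a}$ or $2\Theta_{uu}$.

Call an index \emph{kept} if one of the $\rho$ other slots carries it, and \emph{summed} otherwise. The mode defines a tensor $Y(Z)$ on its $\rho$ other slots. Its nonzero entries are indexed by the kept indices, and equal $\sum_{\text{summed}}\chi(u,v)\prod_aZ_{uv_a}$. By Cauchy--Schwarz,
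\begin{equation}\label{eq:Y}
\|Y(Z)\|_F^2\preceq\Big(\max_{\text{kept}}\sum_{\text{summed}}\chi^2\Big)\sum_{u,v}\prod_aZ_{uv_a}^2\preceq C\beta^{2n}\mu^{2(n-1)_+}.
\end{equation}
To justify the last step, note first that the sum of products of $Z_{uv_a}^2$ is $\preceq\|Z\|_F^{2g}$. If $n=0$, nothing is summed and $\chi=1$. If $n\ge1$, let $r_u\le\beta\mu$ be the norm of row $u$ of $\Theta$. Each summed $v_a$ occurs in an internal pair, so for fixed $u$ the sum of $\chi^2$ is at most $(2r_u)^{2n}$. Finally $\sum_ur_u^{2n}\le\beta^2(\beta\mu)^{2n-2}$.

\paragraph{Step 5: choosing the unfolding.}
Let $\mathcal T$ be the tensor product of $T$ with the matrices on all pairs that are not internal to a $Z$-mode. Up to the scalar $O(k^{\ell+1}\beta^{\ell-e})$, we obtain $R(Z)$ by contracting $\mathcal T$ with the tensors $Y(Z)$, and then keeping the entries in which all slots of token $2$ have the same coordinate.

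Suppose $\mathcal T$ contains $n'$ pairs that are $\Theta$-parts. Each of them joins two different modes. We can therefore color the modes red and blue, with the free mode red, so that at least $n'/2$ of these pairs have both colors. Unfold $\mathcal T$ into a matrix $H$, with the red slots on the rows and the blue slots on the columns.

Up to permutations of rows and columns, $H$ is a Kronecker product of unfoldings of its factors. A two-colored $\Theta$-pair has norm at most $2\beta\mu$. Any other $\Theta$-pair has norm at most $2\beta$, and $W$ has norm at most $\|W\|_F$. With \eqref{eq:T} we get
\[
\|H\|\le\tO(\E\Pi)\,\|W\|_F\,\beta^{n'+V}\mu^{(n'+V)/2}.
\]
Let $Y_{\rm red}$ and $Y_{\rm blue}$ be the tensor products of the $Y(Z)$ of each color. The contraction is $(\mathrm{Id}\otimes Y_{\rm red})^THY_{\rm blue}$, and its squared norm is $\preceq\|H\|^2\|Y_{\rm red}\|^2\|Y_{\rm blue}\|^2$. By \eqref{eq:Y} and the definition of $\lambda$,
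\begin{equation}\label{eq:R}
\|R(Z)\|_F^2\preceq\big(\tO(\lambda)\,\beta^{n_\Theta-e}\mu^{\nu}\big)^2,\qquad\nu=\frac{n'+V}2+\sum(n-1)_+ .
\end{equation}
Here $n_\Theta$ is the number of $\Theta$-parts outside the clean modes. The sum, here and below, is over the $Z$-modes that are not clean.

\paragraph{Step 6: counting.}
Let $n_0\ge1$ be the number of slots of token $2$. Let $N=n_0+\sum(2n+\rho)$ be the number of derivative slots outside the clean modes. Then $N\ge2e+1$ and $e\le n_\Theta\le N$, so $\beta^{n_\Theta-e}\le B^N$.

Let $\iota=1$ if $o$ is paired, and $\iota=0$ otherwise. Counting slots gives $2n'+V=n_0-\iota+\sum\rho$. Hence
\[
\nu\ge\frac{n_0-\iota}4+\sum\Big((n-1)_++\frac\rho4\Big).
\]
A mode that is not clean has $(n,\rho)\ne(1,0)$. In every other case, $(n-1)_++\rho/4\ge(2n+\rho)/12$. So $\nu\ge(N-1)/12$, which is at least $N/24$ when $N\ge2$. If $N=1$ and the term is not the main term, then $\iota=0$ and $\nu\ge1/4$. Thus $\nu\ge N/24$ always.

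The quantity squared in \eqref{eq:R} is therefore at most $\tO(\lambda)(B\mu^{1/24})^N$. Now $B\mu^{1/24}$ is smaller than $\eta$ by a power of $d$, and $N\ge e+1$. So this quantity is $o(\lambda\eta^{e+1})$. Adding the constantly many terms with the same $e$, and the remainder from Step 2, proves the lemma. \qed

\section{Omitted Proofs in Section~\ref{sec:alg}}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

By Theorem~\ref{thm:cert}(a) and \eqref{eq:gram}, there is a constant $C_1$ such that
\begin{equation}\label{eq:D}
D:=1+C_1\eta-Q/\lambda_*^2\ \succeq\ 1+\eta-S\ \succeq\ 0 .
\end{equation}
Evaluation at a head in $I$ with $\lambda_i=\lambda_*$ is a pseudo-expectation. So Theorem~\ref{thm:cert}(b) gives $\mathrm{OPT}=(1\pm O(\eta))\lambda_*^2$. It follows that $\pE D=O(\eta)$ and $\pE S\ge1-O(\eta)$.

\paragraph{A good reweighting exists.}
We have $S\preceq\sum_{i\in I}z_i^{\ell-2}\preceq1+\eta$. Hence $\sum_{i\in I}\pE z_i^{\ell-2}\ge1/2$, and
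\[
\sum_{i\in I}\pE\big[z_i^{\ell-2}(D+1-w_iz_i^2)\big]\le(1+\eta)\pE D+1+\eta-\pE S=O(\eta).
\]
Every summand on the left is nonnegative. So for some $i\in I$ with $\pE z_i^{\ell-2}>0$, the summand is $O(\eta)\,\pE z_i^{\ell-2}$. Fix this $i$, and write $z=z_i$ and $A=\mathrm{vec}(A_i)$.

Let $\phi_0$ be the multiple of $z^{\ell/2-1}$ with $\pE\phi_0^2=1$. Since $1-w_iz^2\succeq1-w_i$ and $1-w_iz^2\succeq1-z^2$, we obtain
\begin{equation}\label{eq:phi0}
w_i\ge1-O(\eta),\qquad\pE[\phi_0^2D]=O(\eta),\qquad\pE[\phi_0^2(1-z^2)]=O(\eta).
\end{equation}

\paragraph{The random quadratic form isolates this head.}
Give the polynomials of degree at most $\ell/2$ the inner product $\pE[\phi\psi]$, and take the quotient by its null space. The dimension is $n\le(d^2+1)^{\ell/2}$. For a $d^2\times d^2$ matrix $E$, define a symmetric operator on this space by $\ip{\phi,\mathcal X_E\psi}=\pE[\phi\psi\,E(Z,Z)]$.

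By Cauchy--Schwarz, $\|\mathcal X_E\phi\|^2\le\pE[\phi^2E(Z,Z)^2]$. For an orthonormal family of matrices $E$ we have $\sum_EE(Z,Z)^2\preceq\|Z\|_F^4$. Hence $\|\sum_E\mathcal X_E^2\|\le1$.

Write $G=\zeta AA^T+G'$ with $G'$ orthogonal to $AA^T$. Then $\zeta$ is standard Gaussian and independent of $G'$. Put $t=\sqrt{2\log(4(d^2+1)^{\ell/2})}$. By Fact~\ref{fact:series}, $\|\mathcal X_{G'}\|\le t$ with probability at least $1/2$. Also $\zeta\in[40t,41t]$ with probability at least $d^{-O(\ell)}$. Assume both events.

Step 5 of the algorithm maximizes $\pE[\phi^2(-D+\sigma G(Z,Z))]$, where $\sigma=\eta\,\mathrm{OPT}/\lambda_*^2\in[\eta/2,2\eta]$. Let $\phi$ be the maximizer, and put $\pE'P=\pE[\phi^2P]$. Comparing $\phi$ with $\phi_0$ and using \eqref{eq:phi0}, we get
\[
\pE'D+\sigma\zeta\,\pE'[1-z^2]\le2\sigma t+O(\eta)(1+\sigma\zeta)\le3\sigma t .
\]
Both terms on the left are nonnegative. So $\pE'D=\tO(\eta)$ and $\pE'z^2\ge0.9$.

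\paragraph{The top eigenvector is accurate.}
By \eqref{eq:gram},
\[
S\preceq z^\ell+\sum_{j\ne i}z_j^2\,z_j^{\ell-2}\preceq z^4+(1+\mu-z^2)(1+\eta)\preceq1-z^2(1-z^2)+O(\eta).
\]
Together with \eqref{eq:D}, this gives $\pE'[z^2(1-z^2)]=\tO(\eta)$.

The matrix $\Gamma=\pE'[\mathrm{vec}(Z)\mathrm{vec}(Z)^T]$ is positive semidefinite with trace one, and $A^T\Gamma A\ge0.9$. So all its eigenvalues except the largest are at most $0.1$. Moreover,
\[
\|\Gamma A-(A^T\Gamma A)A\|^2=\big\|\pE'[z\,(\mathrm{vec}(Z)-zA)]\big\|^2\le\pE'[z^2(1-z^2)]=\tO(\eta).
\]
Expanding $A$ in an eigenbasis of $\Gamma$ shows that its component orthogonal to the top eigenvector has norm $\tO(\sqrt\eta)$. \qed

\subsection{Proof of Lemma~\ref{lem:regress}}\label{app:regress}

Let $\epsilon=d^{-K-\kappa-1}$. Since all rows have the same error, it suffices to approximate $f$ to within $\epsilon$ in $L^2$. We first construct a set $\mathcal G$ of $d^{O(1)}$ attention matrices. Each $g_{\Theta_i}$ will be within $L^2$ distance $\epsilon/(2m)$ of a linear combination of the functions $g_\Theta$, $\Theta\in\mathcal G$, with polynomially bounded coefficients.

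\paragraph{Centers.}
Let $Y_i^\circ=Y_i-(\tr Y_i/d)\,\mathrm{Id}$. The \emph{centers} are the matrices $aY_i^\circ+(b/d)\,\mathrm{Id}$ with $a,b\in\delta\mathbb Z$ and $|a|,|b|\le d$. Removing the trace does not increase distances, and $|\tr\Theta_i|\le B\sqrt d$. So each $\Theta_i$ equals $\Theta^0+E$ for some center $\Theta^0$, with
\[
\|E\|_F+|\tr E|\le4B\delta=4d^{-9\gamma/2000}.
\]

\paragraph{Taylor expansion.}
For a constant $L$, let $P_X$ be the degree-$L$ Taylor polynomial at zero of $E'\mapsto g_{\Theta^0+E'}(X)$. By Fact~\ref{fact:soft}, its error at any $E'$ is at most $C\max_j|x_1^TE'x_j|^{L+1}\max_j\|x_j\|$. Each $x_1^TE'x_j$ has $L^2$ norm $O(\|E'\|_F+|\tr E'|)$. By Fact~\ref{fact:hyper}, the error has $L^2$ norm
\begin{equation}\label{eq:taylor}
\tO(\sqrt d)\,\big(\|E'\|_F+|\tr E'|\big)^{L+1}.
\end{equation}
Choose $L$ so that this is at most $\epsilon/(4m)$ for $E'=E$.

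\paragraph{Interpolation.}
Let $\alpha$ range over the $d\times d$ matrices with nonnegative integer entries and entry sum $|\alpha|\le L$. The polynomials
\[
c_\alpha(y)=\binom{L-\sum_{u,v}y_{uv}}{L-|\alpha|}\prod_{u,v}\binom{y_{uv}}{\alpha_{uv}}
\]
have degree $L$ and satisfy $c_\alpha(\alpha')=\mathbf 1_{\alpha=\alpha'}$. They therefore form a Lagrange basis. For any $0<h<1$,
\[
P_X(E)=\sum_\alpha c_\alpha(E/h)\,P_X(h\alpha),\qquad\sum_\alpha|c_\alpha(E/h)|\le d^{O(L)}h^{-L}.
\]
Replace each $P_X(h\alpha)$ by $g_{\Theta^0+h\alpha}(X)$. By \eqref{eq:taylor}, this costs $d^{O(L)}h$ in $L^2$, which is at most $\epsilon/(4m)$ for a suitable $h=d^{-O(1)}$. We let $\mathcal G$ consist of all the matrices $\Theta^0+h\alpha$.\paragraph{Least squares.}
Since $\|W_i\|\le1$, some function $\sum_{\Theta\in\mathcal G}W_\Theta^Tg_\Theta$ is within $L^2$ distance $\epsilon/2$ of $f$, with $\sum_\Theta\|W_\Theta\|_F^2\le d^{C}$. Up to an additive constant, the squared distance to $f$ is a convex quadratic function of $(W_\Theta)$. Its coefficients are means of observable variables with polynomially bounded variance.

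By Chebyshev's inequality, polynomially many examples estimate this quadratic to within $\epsilon^2/4$, uniformly on the ball $\sum_\Theta\|W_\Theta\|_F^2\le d^C$, with probability at least $1-1/(2d)$. The empirical minimizer on this ball then has squared error at most $\epsilon^2$. It defines an attention layer with $|\mathcal G|$ heads. \qed

\subsection{Proof of Corollary~\ref{cor:random}}

With probability $1-d^{-\omega(1)}$, standard Gaussian estimates give $\|\Phi_i\Psi_i^T\|=O(d)$ and $\|\Phi_i\Psi_i^T\|_F^2=(1+o(1))d^2r$ for all $i$. So $\|\Theta_i\|_F=(1+o(1))\beta_i$ and $\|A_i\|=O(r^{-1/2})\le\mu$.

The quantities $\tr(\Phi_i\Psi_i^T)$ and $\ip{\Phi_i\Psi_i^T,\Phi_j\Psi_j^T}$ are mean-zero polynomials with variances $dr$ and $d^2r^2$. By Fact~\ref{fact:hyper}, with the same probability, $|\tr A_i|=\tO(d^{-1/2})$ and $|\ip{A_i,A_j}|=\tO(1/d)$ for all $i\ne j$. Hence Definition~\ref{def:nd} holds. \qed

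\section{Concentration Inequalities}

\begin{fact}[hypercontractivity; see \cite{OD14}]\label{fact:hyper}
Let $P$ be a polynomial of degree $n$ in independent uniform signs or standard Gaussians. For $q\ge2$ we have $\|P\|_{L^q}\le(q-1)^{n/2}\|P\|_{L^2}$.
\end{fact}

We use two standard consequences for polynomials of bounded degree. First, for $q\le\lceil\log d\rceil$, the maximum of the absolute values of $d^{O(1)}$ such polynomials has $L^q$ norm at most $\tO(1)$ times their largest $L^2$ norm. Second, if $\E P=0$, then $\Pr[P\le0]\ge c$.

\begin{fact}[matrix Gaussian series \cite{Tro12}]\label{fact:series}
Let $\mathcal X_a$ be fixed symmetric $n\times n$ matrices with $\|\sum_a\mathcal X_a^2\|\le1$, and let $\zeta_a$ be independent standard Gaussians. Then $\Pr[\|\sum_a\zeta_a\mathcal X_a\|\ge t]\le2n\,e^{-t^2/2}$ for all $t\ge0$.
\end{fact}

\end{document}
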